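\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{Def}[theorem]{Definition}

\def\eps{\varepsilon}
\def\grad{\mathop{\rm grad}}
\def\ii{\mathrm{i}}
\def\Proof{\noindent{\bf Proof~}}
\def\done{\hfill$\square$\bigskip}

\begin{document}

\title[Semi-Hamiltonian systems]
{Semi-Hamiltonian systems: natural embeddings and \\ Ferapontov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Integrable diagonal systems of hydrodynamic type are studied. It is proved that every
semi-Hamiltonian system is Hamiltonian with respect to a non-local operator of hydrodynamic
type, as conjectured by Ferapontov in 1991. All such operators are classified and shown to be
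mutually compatible. It is then shown that every semi-Hamiltonian system is locally the
restriction, to a natural submanifold, of a system with a local bi-Hamiltonian structure, and
that every Riemannian metric of diagonal curvature is locally realised in Hilbert space with flat
normal bundle. The systems for which finite codimension suffices are dense, but exceptional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical problem of differential geometry is to decide which intrinsic geometries can be
realised on submanifolds of a flat space. This paper solves that problem for the geometry
behind the integrable diagonal systems
\begin{equation}
u^i_T=\lambda^i(u)\,u^i_X\,,\qquad i=1\,,\ldots\,,n\,,
\label{system}
\end{equation}
and deduces that all of them are Hamiltonian. Such systems appear as:
\begin{itemize}
\item{} Whitham averages and dispersionless limits of soliton equations;
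\item{} the hierarchies of semi-simple Frobenius manifolds and of their discriminants;
\item{} reductions of dispersionless equations in higher dimensions;
\item{} models of gas dynamics and chromatography.
\end{itemize}

Throughout, $u$ ranges over a {\sl box} $\Omega=I_1\times\ldots\times I_n$. Either the $I_i$
are open intervals containing $0$ and all functions are real and smooth, or they are discs
centred at $0$ and all functions are holomorphic. Repeated indices are summed only in
(\ref{operator}), and $\partial_i=\partial/\partial u^i$.

\begin{Def} {\rm\cite{T}} A system (\ref{system}) with pairwise distinct speeds is
semi-Hamiltonian if there are nowhere vanishing functions $H_i$ with
\begin{equation}
\partial_j\log H_i=\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i}\,,\qquad i\neq j\,.
\label{semi}
\end{equation}
Its metrics are
\begin{equation}
g_f=\sum_{i=1}^n\frac{H_i^2}{f_i(u^i)}\,(du^i)^2\,,
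\label{metrics}
\end{equation}
where the $f_i$ are arbitrary nowhere vanishing functions of one variable.
\end{Def}

Local Hamiltonian structures of hydrodynamic type are given by flat metrics \cite{DN}.
Tsarev \cite{T} proved Novikov's conjecture that a diagonal system with such a structure is
integrable. His proof uses only the semi-Hamiltonian property. This property is weaker, since in
general none of the metrics (\ref{metrics}) is flat. Curved metrics were brought into the Hamiltonian
theory by Mokhov and Ferapontov \cite{MF} and Ferapontov \cite{F1}, at the price of a non-local
tail.

\begin{Def}\label{Fdef} A Ferapontov operator on $\Omega$ is an operator
\begin{equation}
A^{ij}=g^{ij}\frac{d~}{dX}-g^{is}\Gamma^j_{sk}u^k_X+\sum_\alpha\eps_\alpha\,
w^i_{\alpha k}u^k_X\left(\frac{d~}{dX}\right)^{-1}w^j_{\alpha l}u^l_X\,,
\label{operator}
\end{equation}
where $g$ is a metric with Levi-Civita connection $\nabla$, $\eps_\alpha=\pm1$, and the
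$w_\alpha$ are finitely or countably many $(1,1)$-tensors such that:
\begin{itemize}
\item{} $\sum_\alpha\|w_\alpha\|^2<\infty$ for every $C^r$ norm on every compact subset of
$\Omega\,;$
\item{} the $w_\alpha$ are self-adjoint, commute, and satisfy the Codazzi equation
$(\nabla_Yw_\alpha)Z=(\nabla_Zw_\alpha)Y\,;$
\item{} the curvature $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ satisfies the Gauss equation
\[
R(Y,Z)\xi=\sum_\alpha\eps_\alpha\left\{g(w_\alpha Z,\xi)\,w_\alpha Y-g(w_\alpha Y,\xi)\,
w_\alpha Z\right\}.
\]
\end{itemize}
A system $u_T=v(u)\,u_X$ is Hamiltonian with respect to $A$ if there are a function $h$ and an
$\ell^2$-valued function $(\varphi_\alpha)$ on $\Omega$ with
\begin{equation}
d\varphi_\alpha=dh\circ w_\alpha\,,\qquad
v=\nabla\grad h+\sum_\alpha\eps_\alpha\varphi_\alpha w_\alpha\,.
\label{ham}
\end{equation}
\end{Def}

\noindent Equations (\ref{ham}) say that $u_T=A\,\delta\mathcal H/\delta u$ for
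$\mathcal H=\int h\,dX$, the $\varphi_\alpha$ being the primitives which occur in the tail.

Ferapontov showed that a diagonal system with distinct speeds which is Hamiltonian in this sense is
semi-Hamiltonian. He conjectured the converse, with infinite tails allowed \cite{F1,F2} (see
also \cite{GLR1}). The conjecture has been verified for special classes, notably the
reductions of the Benney and dispersionless Toda hierarchies \cite{GLR1,CLR}, where a Lax
function supplies the tail as a contour integral. No general proof appears to be known. The
difficulty is that the $w_\alpha$ must solve an overdetermined linear system and, at the same
time, $n(n-1)/2$ quadratic equations.

The geometric side of the question comes from Strachan \cite{St}. He studied the {\sl natural}
submanifolds of a Frobenius manifold: those which are tangent to the Euler field and whose tangent
spaces are subalgebras. They carry curved pencils of metrics, which he used to construct
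non-local bi-Hamiltonian structures. He also associated a curved $F$-manifold to any
homogeneous semi-Hamiltonian system, a link developed in \cite{LPR}. This leaves open which
curved structures are induced from flat ones. Both questions are answered by the following
theorem.

\begin{theorem}\label{main} Let (\ref{system}) be a semi-Hamiltonian system on a box $\Omega$.
\begin{itemize}
\item[(a)] Each metric $g_f$ is the metric of a Ferapontov operator on $\Omega$ with respect to
which the system, and all its diagonal commuting flows, are Hamiltonian.
\item[(b)] The Ferapontov operators for which the system is Hamiltonian correspond bijectively to
pairs $(f,\kappa)$, where $\kappa=(\kappa_i)$ consists of $n$ arbitrary symmetric functions on
$I_i\times I_i$. Any two of these operators are compatible.
\item[(c)] Near the origin the system is the restriction to a natural submanifold of a diagonal
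system, in at most countably many fields, with a local bi-Hamiltonian structure. The two flat metrics
may be chosen to induce any two of the $g_f$.
\end{itemize}
\end{theorem}

\noindent In the smooth case one may also take all $\eps_\alpha=+1$, on a smaller box
(Theorem \ref{positive}). Finite tails suffice for a dense set of systems, but not for a generic
one (Theorem \ref{finite}). Two examples will serve as a guide.

\bigskip

\noindent{\bf Main Example A:} \cite{F2,St} Take a flat diagonal metric, such as that of a
semi-simple Frobenius manifold in canonical coordinates, and set some of the coordinates equal
to zero. The result is a natural submanifold, called a pure discriminant in \cite{St}. Its normal bundle is
flat, and its Weingarten operators form a finite tail. Part (c) says that every
semi-Hamiltonian system arises in this way from some flat diagonal metric, once infinite codimension is
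allowed.

\bigskip

\noindent{\bf Main Example B:} The system
\begin{equation}
u_T=u\,u_X\,,\qquad v_T=uv\,v_X\,,\qquad u>0\,,\quad v<1\,,
\label{exB}
\end{equation}
is semi-Hamiltonian, as is every diagonal two-component system with distinct speeds. On no open set is it
Hamiltonian with a finite tail. This is proved, and an infinite tail is written down, in Example
\ref{exampleB}.

\bigskip

The proof rests on two observations. Firstly, the Gauss equation is linear in the two-point
kernel $\sum\eps_\alpha w_\alpha(u)\otimes w_\alpha(u')$. Secondly, by the Bianchi identity it
need only be imposed on the coordinate $2$-planes, where it becomes a Volterra equation for this
kernel. The tail is then recovered by separating variables. The closest earlier idea is in
Zakharov's dressing method \cite{Z1,Z2}, where flat metrics and flat normal bundles are
singled out by conditions on a dressing kernel. No dressing data are assumed here. A different
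enlargement of the Hamiltonian formalism, adapted to flat $F$-manifolds, has recently been
given in \cite{LW}.

\section{Non-local Hamiltonian operators and their flat connections}

For finite tails the results of this section are due to Ferapontov \cite{F1,F2}; for the
symplectic point of view see also \cite{MN}. Proofs are included so as to cover infinite tails.
The $\eps_\alpha$ may here be any non-zero constants taking finitely many values, since these are
reduced to signs by rescaling the $w_\alpha$.

Let $A$ be a Ferapontov operator. On the bundle $E=T\Omega\oplus\ell^2$ define a bilinear form
and a connection by
\begin{eqnarray}
\langle(\xi,\varphi),(\xi',\varphi')\rangle&=&g(\xi,\xi')+\sum_\alpha\eps_\alpha
\varphi_\alpha\varphi'_\alpha\,,\nonumber\\
D_Y(\xi,\varphi)&=&\Big(\nabla_Y\xi+\sum_\alpha\eps_\alpha\varphi_\alpha w_\alpha Y\,,\;
\big(Y\varphi_\alpha-g(w_\alpha Y,\xi)\big)_\alpha\Big)\,.
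\label{conn}
\end{eqnarray}
By the convergence condition, the coefficients of $D$ are smooth (or holomorphic) functions with
values in bounded operators. The connection preserves the form. It is flat: the four blocks of
its curvature vanish by the Gauss equation, the Codazzi equation (twice), and the commutativity
of the $w_\alpha$. As $\Omega$ is convex, parallel transport identifies every fibre with the
fibre $E_0$ at the origin, and closed $E$-valued $1$-forms are exact.

Let $v$ be a self-adjoint $(1,1)$-tensor. The exterior derivative of the $1$-form
$Y\mapsto(vY,0)$ is
\begin{equation}
(Y,Z)\mapsto\Big((\nabla_Yv)Z-(\nabla_Zv)Y\,,\;
\big(g(w_\alpha Z,vY)-g(w_\alpha Y,vZ)\big)_\alpha\Big)\,.
\label{closed}
\end{equation}
This vanishes when $v$ is the identity. So there is an isometric immersion $r:\Omega\rightarrow E_0$ with $r(0)=0$
and $dr(Y)=(Y,0)$. Its normal bundle is flat, and its Weingarten operators are constant
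multiples of the $w_\alpha$.

Let $\mathcal P$ be the space of maps $u:\mathbb R\rightarrow\Omega$ with components in the
Schwartz class, and let $(d/dX)^{-1}$ be convolution with $\frac12\,{\rm sgn}\,X$. Consider local
functionals $F$ whose variational derivative is a smooth map from $\mathcal P$ to the Schwartz
class, and put
\[
V_F=A\,\frac{\delta F}{\delta u}\,,\qquad\{F,G\}=dF(V_G)\,.
\]

\begin{prop}\label{jacobi} This bracket is skew-symmetric and satisfies the Jacobi identity.
\end{prop}

\Proof On $E_0$-valued Schwartz functions $x(X)$ the $2$-form
\[
\omega(\delta_1x,\delta_2x)=\int\big\langle(d/dX)^{-1}\delta_1x\,,\,\delta_2x\big\rangle\,dX
\]
is constant, and so closed. Pull it back to $\mathcal P$ by $x=r(u)$. Let $\xi(X)$ be the vector
dual to $\delta F/\delta u$, and put $\varphi_\alpha=(d/dX)^{-1}g(w_\alpha u_X,\xi)$ and
$p=(\xi,\varphi)$. By (\ref{conn}), $dp/dX=dr(V_F)$. The limits of $p$ at $\pm\infty$ are
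opposite, so $p=(d/dX)^{-1}dr(V_F)$. Therefore
\[
\omega(V_F,\delta u)=\int g(\xi,\delta u)\,dX=dF(\delta u)\,.
\]
Hence $\{F,G\}=\omega(V_F,V_G)$ is skew-symmetric, and Cartan's formula gives
\[
0=d\omega(V_F,V_G,V_H)=-V_F\{G,H\}-V_G\{H,F\}-V_H\{F,G\}\,.
\]
\done

\begin{prop}\label{criterion} The system $u_T=v\,u_X$ is Hamiltonian with respect to $A$ if and
only if $v$ is self-adjoint, satisfies the Codazzi equation and commutes with every $w_\alpha$.
\end{prop}

\Proof Equations (\ref{ham}) state that $D_Y(\grad h,\varphi)=(vY,0)$. They imply that $v$ is
self-adjoint and that (\ref{closed}) vanishes, which gives the conditions.

Conversely, under these conditions $(vY,0)=D_Y(\xi,\varphi)$ for a section vanishing at the origin. Then
$\nabla\xi=v-\sum\eps_\alpha\varphi_\alpha w_\alpha$ is self-adjoint, so $\xi=\grad h$ with
$h(0)=0$. With these normalisations $\mathcal H=\int h\,dX$ is a functional of the above kind,
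and $V_{\mathcal H}=v\,u_X$ on $\mathcal P$.
\done

\section{Commuting flows and the curvature of semi-Hamiltonian metrics}

\subsection{The linear problem}

Fix a solution $H$ of (\ref{semi}), and let $\beta_{ij}=\partial_iH_j/H_i$, $i\neq j$, be its
rotation coefficients. For any of the metrics $g_f$, the Codazzi equation for a diagonal tensor
$w={\rm diag}(w^i)$ reads $\partial_iw^j=(w^i-w^j)\,\partial_i\log H_j$. This is also the
equation for the diagonal flows commuting with (\ref{system}) \cite{T}. With $w^i=\psi_i/H_i$ it
becomes
\begin{equation}
\partial_i\psi_j=\beta_{ij}\psi_i\,,\qquad i\neq j\,.
\label{linear}
\end{equation}
Both $(H_i)$ and $(\lambda^iH_i)$ are solutions. As the speeds are distinct, cross
differentiation yields the Darboux equations
\begin{equation}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\,,\qquad i,j,k{\rm~distinct}\,.
\label{darboux}
\end{equation}
Let $e_i$ be the coordinate vectors, and let $\Pi_{ij}=\{se_i+te_j\,:\,s\in I_i\,,t\in I_j\}$. The
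{\sl axis data} of a solution $\psi$ are the functions $a_i(s)=\psi_i(se_i)$. The following is
classical \cite{Da} (see also \cite{T}).

\begin{theorem}[Darboux]\label{goursat} (a) Arbitrary axis data determine a unique solution of
(\ref{linear}) on $\Omega$, which depends continuously on them in the $C^\infty$ topology.

\noindent(b) Arbitrary values of each $\beta_{ij}$ on $\Pi_{ij}$ determine a unique solution of
(\ref{darboux}) on a smaller box. This box may be kept fixed as the data vary in a bounded set, and the dependence
on the data is again continuous.
\end{theorem}

Since (a) is needed on the whole of $\Omega$, its proof will be recalled. Put
$|u|=\sum|u^k|$ and
\[
(T\psi)_i(u)=\int\sum_{k\neq i}\beta_{ki}\psi_k\,du^k\,,
\]
the integral being along the segment from $u^ie_i$ to $u$. On this segment $\sum|du^k|=d|u|$.
On a compact sub-box let $\|\psi\|_r$ be the supremum of $e^{-L|u|}|\partial^\gamma\psi|$ over all
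derivatives of order at most $r$. For $L$ large, independently of $r$,
\begin{equation}
\|T\psi\|_0\leq\tfrac12\|\psi\|_0\,,\qquad
\|T\psi\|_r\leq\tfrac12\|\psi\|_r+C_r\|\psi\|_{r-1}\,.
\label{tame}
\end{equation}
By induction on $r$, such inequalities imply that $\sum_m\|T^m\psi\|_r<\infty$ for every $r$. So
$\psi=a+T\psi$ has a unique solution, depending continuously on $a$. On each slice
$u^i={\rm const}$ the form $\delta_i=\sum_{k\neq i}(\partial_k\psi_i-\beta_{ki}\psi_k)\,du^k$ has
zero radial component, and by (\ref{darboux}) its exterior derivative is linear in the
coefficients of $\delta_1,\ldots,\delta_n$. Poincar\'e's homotopy formula then gives
$\|\delta\|_0\leq\frac12\|\delta\|_0$ for large $L$, so (\ref{linear}) holds.

\begin{lemma}\label{riemann} For each pair $i<j$ there are functions $P_i,P_j$ of $(s,t,\sigma)\in I_i\times
I_j\times I_i$ and $Q_i,Q_j$ of $(s,t,\tau)\in I_i\times I_j\times I_j$ such that every solution
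of (\ref{linear}) satisfies, on $\Pi_{ij}$,
\begin{equation}
\begin{aligned}
\psi_i&=a_i(s)+\int_0^sP_i\,a_i(\sigma)\,d\sigma+\int_0^tQ_i\,a_j(\tau)\,d\tau\,,\\
\psi_j&=a_j(t)+\int_0^sP_j\,a_i(\sigma)\,d\sigma+\int_0^tQ_j\,a_j(\tau)\,d\tau\,.
\end{aligned}
\label{rep}
\end{equation}
These kernels tend to zero in $C^\infty$ when the rotation coefficients do.
\end{lemma}

\Proof On $\Pi_{ij}$ the pair $(\psi_i,\psi_j)$ satisfies the closed system
$\partial_t\psi_i=\beta_{ji}\psi_j$, $\partial_s\psi_j=\beta_{ij}\psi_i$. For fixed $\sigma$ let
$(P_i,P_j)$ be the solution of this system with
\[
P_i(s,0,\sigma)=0\,,\qquad P_j(\sigma,t,\sigma)=\beta_{ij}(\sigma,t)\,.
\]
It is given by the iteration above with origin $(\sigma,0)$. This also shows that it depends
smoothly (or holomorphically) on $\sigma$ and tends to zero with $\beta$. Define $(Q_i,Q_j)$ in
the same way, with $Q_j(0,t,\tau)=0$ and $Q_i(s,\tau,\tau)=\beta_{ji}(s,\tau)$. Differentiation
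shows that the right hand sides of (\ref{rep}) solve the system, and they have the correct axis
data.
\done

\subsection{Reduction of the Gauss equation to coordinate planes}

For a diagonal metric the curvature components with four distinct indices vanish. Those with
three distinct indices vanish precisely when (\ref{darboux}) holds. The remaining components are
the sectional curvatures of the coordinate planes. For $g_f$ these equal $-\rho_{ij}(f)/(H_iH_j)$,
where
\begin{equation}
\rho_{ij}(f)=\theta_{ij}+\theta_{ji}+\sum_{l\neq i,j}f_l\,\beta_{li}\beta_{lj}\,,\qquad
\theta_{ij}=f_i\,\partial_i\beta_{ij}+\tfrac12f_i'\,\beta_{ij}\,.
\label{rho}
\end{equation}
This is Lam\'e's formula, applied to the rotation coefficients $\sqrt{f_i/f_j}\,\beta_{ij}$ of
$g_f$. Note that $\rho(f)$ is linear in $f$, and is defined even if the $f_i$ have zeros.

From now on a {\sl tail} will mean a family $(\eps_\alpha,\psi^\alpha)$ of signs and solutions of
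(\ref{linear}), with $\sum\|\psi^\alpha\|^2<\infty$ in every $C^r$ norm on compact sets. Together
with $g_f$, the tensors $w_\alpha={\rm diag}(\psi_i^\alpha/H_i)$ define a Ferapontov operator
if and only if
\begin{equation}
\sum_\alpha\eps_\alpha\psi^\alpha_i\psi^\alpha_j=-\rho_{ij}(f)\,,\qquad i\neq j\,.
\label{gauss}
\end{equation}

\begin{prop}\label{planes} If, for each $i<j$, the $(i,j)$ equation in (\ref{gauss}) holds on
$\Pi_{ij}$, then all these equations hold on $\Omega$.
\end{prop}

\Proof Let $i,j,k$ be distinct. By (\ref{darboux}),
\begin{eqnarray*}
\partial_k\theta_{ij}&=&\beta_{kj}\,\theta_{ik}+\beta_{ki}\,f_i\beta_{ik}\beta_{ij}\,,\\
\partial_k\theta_{ji}&=&\beta_{kj}\,f_j\beta_{ji}\beta_{jk}+\beta_{ki}\,\theta_{jk}\,,\\
\partial_k(f_k\beta_{ki}\beta_{kj})&=&\beta_{kj}\,\theta_{ki}+\beta_{ki}\,\theta_{kj}\,,\\
\partial_k(f_l\beta_{li}\beta_{lj})&=&\beta_{kj}\,f_l\beta_{li}\beta_{lk}+
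\beta_{ki}\,f_l\beta_{lk}\beta_{lj}\,,\qquad l\neq i,j,k\,.
\end{eqnarray*}
Adding these gives the Bianchi identity
\[
\partial_k\rho_{ij}=\beta_{kj}\,\rho_{ik}+\beta_{ki}\,\rho_{kj}\,.
\]
By (\ref{linear}) the products $\psi_i\psi_j$ satisfy the same equations, and hence so does
$\Delta_{ij}=\rho_{ij}+\sum\eps_\alpha\psi_i^\alpha\psi_j^\alpha$. Integrate $d\Delta_{ij}$ along
the segment from $u^ie_i+u^je_j$, where $\Delta_{ij}$ vanishes, to $u$. Only derivatives
$\partial_k$ with $k\neq i,j$ occur. As in (\ref{tame}) one obtains
$\|\Delta\|_0\leq\frac12\|\Delta\|_0$ for $L$ large, so $\Delta=0$.
\done

\section{Existence and classification of bi-Hamiltonian structures}

A tail enters the operator (\ref{operator}) only through its kernel
\[
K_{ij}(u,u')=\sum_\alpha\eps_\alpha\,\psi^\alpha_i(u)\,\psi^\alpha_j(u')\,,
\]
and the kernel can be read off from the operator. It solves (\ref{linear}) in each
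argument. By Theorem \ref{goursat} it is therefore determined by the functions
\begin{equation}
k_{ij}(s,t)=K_{ij}(se_i,te_j)=\sum_\alpha\eps_\alpha\,a_i^\alpha(s)\,a_j^\alpha(t)\,.
\label{axis}
\end{equation}

\begin{lemma}\label{separate} Every family of functions $k_{ij}$ on $I_i\times I_j$ with
$k_{ij}(s,t)=k_{ji}(t,s)$ arises from a tail.
\end{lemma}

\Proof Let $I$ be the disjoint union of the $I_i$, so that $k$ is a symmetric function on
$I\times I$. The Fr\'echet space of smooth (or holomorphic) functions on $I\times I$ is the
completed projective tensor square of the corresponding space on $I$. By Grothendieck's theorem,
$k=\sum c_m\,a_m\otimes b_m$ with $c_m\geq0$, $\sum c_m<\infty$ and $(a_m)$, $(b_m)$ bounded
sequences in that space \cite[Theorems 51.6 and 45.1]{Tr}. Symmetrising,
\[
k=\sum_m\frac{c_m}{4}\left\{(a_m+b_m)\otimes(a_m+b_m)-(a_m-b_m)\otimes(a_m-b_m)\right\}.
\]
Take the solutions with axis data $\frac12\sqrt{c_m}\,(a_m\pm b_m)$ and signs $\pm1$. They form a
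tail, by the continuity in Theorem \ref{goursat}(a).
\done

\begin{theorem}\label{kernel} Let $f_i$ be any functions on $I_i$, possibly with zeros, and let
$\kappa_i$ be any symmetric functions on $I_i\times I_i$. Then there is a tail on $\Omega$ which
satisfies (\ref{gauss}) and has $k_{ii}=\kappa_i$. Its kernel is unique, and depends linearly
on $(f,\kappa)$.
\end{theorem}

\Proof Consider any tail with $k_{ii}=\kappa_i$, and fix $i<j$. Multiply the two formulae
(\ref{rep}), sum over the tail and use (\ref{axis}). On $\Pi_{ij}$ this gives
\[
\sum_\alpha\eps_\alpha\psi^\alpha_i\psi^\alpha_j=k_{ij}+Sk_{ij}+L_{ij}\,,
\]
where, suppressing the arguments $s,t$ of the kernels,
\begin{eqnarray*}
Sk&=&\int_0^sP_i(\sigma)\,k(\sigma,t)\,d\sigma+\int_0^tQ_j(\tau)\,k(s,\tau)\,d\tau\\
&&+\int_0^s\!\!\int_0^t\big\{P_i(\sigma)Q_j(\tau)+P_j(\sigma)Q_i(\tau)\big\}\,k(\sigma,\tau)\,
d\tau\,d\sigma\,,\\
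L_{ij}&=&\int_0^sP_j(\sigma)\,\kappa_i(s,\sigma)\,d\sigma+\int_0^s\!\!\int_0^sP_i(\sigma)
P_j(\sigma')\,\kappa_i(\sigma,\sigma')\,d\sigma\,d\sigma'\\
&&+\int_0^tQ_i(\tau)\,\kappa_j(\tau,t)\,d\tau+\int_0^t\!\!\int_0^tQ_i(\tau)Q_j(\tau')\,
\kappa_j(\tau,\tau')\,d\tau\,d\tau'\,.
\end{eqnarray*}
By Proposition \ref{planes}, the system (\ref{gauss}) is equivalent to the uncoupled Volterra
equations
\begin{equation}
k_{ij}+Sk_{ij}=-\rho_{ij}(f)\big|_{\Pi_{ij}}-L_{ij}\,,\qquad i<j\,.
\label{volterra}
\end{equation}
In a derivative of $Sk$ of order $r\geq1$, derivatives of $k$ of order $r$ occur only in the terms
$\int_0^sP_i\,\partial_t^rk\,d\sigma$ and $\int_0^tQ_j\,\partial_s^rk\,d\tau$. Thus $S$ satisfies
(\ref{tame}) on each compact sub-box, for $L$ large. So $1+S$ is invertible, with inverse
$\sum(-S)^m$, and (\ref{volterra}) has a unique solution on $I_i\times I_j$, linear in
$(f,\kappa)$. Now put $k_{ji}(t,s)=k_{ij}(s,t)$ and $k_{ii}=\kappa_i$, and apply Lemma
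\ref{separate}.
\done

\noindent{\bf Proof of Theorem \ref{main}(a),(b)~} Let the $f_i$ be nowhere zero. Theorem
\ref{kernel} gives a Ferapontov operator $A_{f,\kappa}$ with metric $g_f$. Every diagonal
solution of the Codazzi equation, and in particular ${\rm diag}(\lambda^i)$, is self-adjoint and
commutes with the $w_\alpha$. By Proposition \ref{criterion} its flow is Hamiltonian. This proves
(a).

Conversely, let (\ref{system}) be Hamiltonian with respect to some Ferapontov operator $A$. The speeds
are distinct, so by Proposition \ref{criterion} both $g$ and the $w_\alpha$ are diagonal. The
Codazzi equation for ${\rm diag}(\lambda^i)$ is then (\ref{semi}) for $\sqrt{g_{ii}}$, whence
$g=g_f$ for some $f$. The $w_\alpha$ therefore come from a tail satisfying (\ref{gauss}), and
$A=A_{f,\kappa}$ with $\kappa_i=k_{ii}$. The operator determines $f$ and $K$, so the
correspondence is bijective.

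The local part of $A_{f,\kappa}$ is linear in $f$. Indeed $g^{ii}=f_i/H_i^2$, and the non-zero
coefficients $\Gamma^{ij}_k=-g^{ii}\Gamma^j_{ik}$ are
\begin{equation}
\Gamma^{ii}_k=\tfrac12\,\partial_k\frac{f_i}{H_i^2}\,,\qquad
\Gamma^{ij}_j=-\frac{f_i\,\beta_{ij}}{H_iH_j}\,,\qquad
\Gamma^{ij}_i=\frac{f_j\,\beta_{ji}}{H_iH_j}\,,\qquad i\neq j
\label{christoffel}
\end{equation}
(compare the compatible metrics of \cite{Mo,St}). Hence
$A_{f,\kappa}+\Lambda A_{\tilde f,\tilde\kappa}=A_{f+\Lambda\tilde f,\,\kappa+\Lambda\tilde\kappa}$.
A given $u\in\mathcal P$ takes values in a relatively compact sub-box, on which this is a
Ferapontov operator for small $\Lambda$. The left hand side of the Jacobi identity at $u$ is a
polynomial in $\Lambda$. By Proposition \ref{jacobi} it vanishes for small $\Lambda$, and hence
identically. This proves (b).
\done

\section{Realisation on natural submanifolds}

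\subsection{The ambient bi-Hamiltonian system}

Given a tail, introduce new fields $y=(y^\alpha)\in\ell^2$ and put
\[
\widehat H_i=H_i+\sum_\alpha y^\alpha\psi_i^\alpha\,.
\]
On a neighbourhood $M$ of the origin in $\Omega\times\ell^2$ consider the diagonal system
\begin{equation}
u^i_T=\frac{\lambda^iH_i}{\widehat H_i}\,u^i_X\,,\qquad y^\alpha_T=0\,.
\label{ambient}
\end{equation}
Regard $(u,y)$ as canonical coordinates. Thus tangent vectors are multiplied componentwise,
and the Euler field is $\sum u^i\partial_i+\sum y^\alpha\partial_\alpha$. Then $N=\{y=0\}$ is a
natural submanifold, a pure discriminant, and (\ref{ambient}) restricts on $N$ to
(\ref{system}).

\bigskip

\noindent{\bf Proof of Theorem \ref{main}(c)~} Suppose first that (\ref{gauss}) holds, with
nowhere vanishing $f_i$ and with non-zero constants $\eps_\alpha$ taking finitely many values.
Define $x:M\rightarrow E_0$ by adding to $r(u)$ the normal vector $(0,(y^\alpha/\eps_\alpha))$ at
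$u$. By (\ref{conn}),
\[
dx(\partial_i)=\Big(\frac{\widehat H_i}{H_i}\,\partial_i\,,\,0\Big)\,,\qquad
dx(\partial_\alpha)=(0\,,\,{\bf e}_\alpha/\eps_\alpha)\,,
\]
where the ${\bf e}_\alpha$ are the basis vectors of $\ell^2$. After shrinking $M$, the map $x$ is
therefore a flat coordinate system for the metric whose inverse is
\[
G(f,\eps)=\sum_i\frac{f_i}{\widehat H_i^2}\,\partial_i\otimes\partial_i+
\sum_\alpha\eps_\alpha\,\partial_\alpha\otimes\partial_\alpha\,.
\]
This metric induces $g_f$ on $N$.

Let $p=(\grad h,\varphi)$ be the section given by Proposition \ref{criterion} for
$v={\rm diag}(\lambda^i)$. In flat coordinates (\ref{ambient}) reads $x_T=(v\,u_X,0)=p_X$. Put
$\widehat h=h+\sum y^\alpha\varphi_\alpha$. By (\ref{ham}),
\[
\partial_i\widehat h=\frac{\widehat H_i}{H_i}\,\partial_ih=\langle p,dx(\partial_i)\rangle\,,
\qquad\partial_\alpha\widehat h=\varphi_\alpha=\langle p,dx(\partial_\alpha)\rangle\,.
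\]
So $x_T=(\grad\widehat h)_X$. That is, (\ref{ambient}) is Hamiltonian with respect to the local
operator of $G(f,\eps)$.

Now let $g_f$ and $g_{\tilde f}$ be given. Use Theorem \ref{kernel} to choose one tail for
$2f-\tilde f$ and one for $\tilde f-f$, and build $M$ from their union. Let $\eps_\alpha$ be the
signs. Put $\tilde\eps_\alpha=\eps_\alpha$ on the first tail and $\tilde\eps_\alpha=2\eps_\alpha$
on the second. Then (\ref{gauss}) holds both for $(f,\eps)$ and for $(\tilde f,\tilde\eps)$, so the same
system (\ref{ambient}) is Hamiltonian for both flat metrics. Moreover
\[
G(f,\eps)+\Lambda\,G(\tilde f,\tilde\eps)=G(f+\Lambda\tilde f,\eps+\Lambda\tilde\eps)
\]
is flat for small $\Lambda$. Its contravariant Christoffel symbols are affine in $\Lambda$, by
(\ref{christoffel}) applied on $M$. Thus the two metrics form a flat pencil, and the two local
operators are compatible.
\done

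\subsection{Submanifolds of Hilbert space}

The tails of Lemma \ref{separate} contain both signs. To obtain a definite normal bundle one
needs a positive kernel, and this is no longer a linear problem. It will be solved by
successive corrections, each a sum of squares, in the manner of Nash's embedding constructions.

\begin{theorem}\label{positive} In the smooth case, (\ref{gauss}) is satisfied on a smaller box
by a tail with all $\eps_\alpha=+1$.
\end{theorem}

\Proof Rescaling the coordinates replaces $\beta(u)$ by $\delta\,\beta(\delta u)$. For small $\delta$ the
kernels of Lemma \ref{riemann} are then defined on $[-\pi,\pi]^3$, and they tend to zero in $C^\infty$
as $\delta\rightarrow0$. Multiply them, in each variable, by a cut-off function which is supported in
$(-3,3)$ and equal to $1$ on $[-1,1]$.

For $2\pi$-periodic axis data $a$, let $\Phi(a)$ be the family of products $\psi_i\psi_j$,
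$i<j$, computed from (\ref{rep}) with the cut-off kernels. These are functions on the torus, and
they are the true products when $|s|,|t|\leq1$. Let $\Phi_0(a)$ be the family $a_i(s)a_j(t)$. By
Proposition \ref{planes} it suffices to write an arbitrary family $U=(U_{ij})_{i<j}$ of real smooth
functions on the torus as $\sum_\alpha\Phi(a^\alpha)$, with $\sum\|a^\alpha\|_{C^r}^2<\infty$ for
all $r$.

In this proof put $\langle\eta\rangle=1+|\eta_1|+|\eta_2|$ for $\eta\in\mathbb Z^2$, and use the
submultiplicative norms $\|F\|_r=\sum_\eta\langle\eta\rangle^r|\widehat F(\eta)|$, summed over the
members of a family. For $r\geq1$,
\begin{equation}
\|e^{\ii(\eta_1s+\eta_2t)}F\|_r\leq\langle\eta\rangle^r\|F\|_0+
C_r\langle\eta\rangle^{r-1}\|F\|_r\,.
\label{shift}
\end{equation}
Expand a kernel as $P=\sum_\nu p_\nu(s,t)e^{\ii\nu\sigma}$. Then
\begin{equation}
\int_0^sP\,e^{\ii m\sigma}d\sigma=s\,p_{-m}+\sum_{\nu\neq-m}p_\nu\,
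\frac{e^{\ii(\nu+m)s}-1}{\ii(\nu+m)}=\frac{e^{\ii ms}F_m+G_m}{1+|m|}\,.
\label{gain}
\end{equation}
The $p_\nu$ decrease rapidly, and $1+|m|\leq2(1+|\nu|)\,|\nu+m|$ for $\nu\neq-m$. So for each
$r$ the norms $\|F_m\|_r$ and $\|G_m\|_r$ are bounded uniformly in $m$, by a constant which tends
to zero with $\delta$. The same applies to the kernels $Q$.

Call $a$ an {\sl atom} if, for one pair $i<j$ and integers $m,l\geq0$, the function $a_i$ is
$\cos ms$ or $\sin ms$, the function $a_j$ is $\pm\cos lt$ or $\pm\sin lt$, and the other
components vanish. Put $\langle a\rangle=1+m+l$. Every term of $\Phi(a)-\Phi_0(a)$ is a product of
two factors, at least one of which is an integral of the form (\ref{gain}). So this difference
is a sum of a bounded number of terms $\gamma\,e^{\ii(\eta_1s+\eta_2t)}F$. Here $F$ obeys bounds of
the kind just stated, and one of the following holds:
\begin{itemize}
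\item{} $\langle\eta\rangle\leq\langle a\rangle$ and $|\gamma|\leq1\,;$
\item{} $\langle\eta\rangle=1+2q$ and $|\gamma|\leq(1+q)^{-1}$, where $q$ is $m$ or $l$.
\end{itemize}
For $r\geq1$ a term of the second kind has norm at most $C_r\langle a\rangle^{r-1}$. Applying
(\ref{shift}) to the terms of the first kind gives
\begin{equation}
\|\Phi(a)-\Phi_0(a)\|_r\leq c(\delta)\langle a\rangle^r+C_r\langle a\rangle^{r-1}\,,\qquad
C_0=0\,,
\label{error}
\end{equation}
where $c(\delta)$ is independent of $r$ and tends to zero with $\delta$. Fix $\delta$ so that
$c(\delta)\leq1/8$.

The real Fourier expansion of $U$ may be written as a sum over atoms,
\[
U=\sum_ac_a\Phi_0(a)\,,\qquad c_a\geq0\,,\qquad\sum_ac_a\langle a\rangle^r\leq4\|U\|_r\,,
\]
the signs being absorbed into the atoms. By (\ref{error}) the remainder $U'=U-\sum c_a\Phi(a)$
satisfies
\[
\|U'\|_0\leq\tfrac12\|U\|_0\,,\qquad\|U'\|_r\leq\tfrac12\|U\|_r+4C_r\|U\|_{r-1}\,.
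\]
Repeat this with $U'$ in place of $U$, and so on. As with (\ref{tame}), the remainders are summable in every norm. Hence
$U=\sum\bar c_a\Phi(a)$, with $\bar c_a\geq0$ and $\sum\bar c_a\langle a\rangle^r<\infty$ for all
$r$. As $\Phi$ is quadratic, the data $\sqrt{\bar c_a}\,a$ have the required properties.
\done

The proof used only (\ref{darboux}). Together with the immersion $r$ of Section 2 it gives
the sufficiency in the following statement. The necessity follows from the Gauss equation.

\begin{corollary} A smooth Riemannian metric $\sum H_i^2(du^i)^2$ is locally induced by an
immersion into Hilbert space, with flat normal bundle and with the coordinate lines as lines of
curvature, if and only if its rotation coefficients satisfy (\ref{darboux}).
\end{corollary}

\subsection{Finite codimension}

\begin{theorem}\label{finite} (a) On a smaller box, every semi-Hamiltonian system is a $C^\infty$
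limit of diagonal systems which are Hamiltonian with finite tails.

\noindent(b) Let $n\geq2$, and suppose that the Taylor coefficients at the origin of the functions
$\beta_{ij}|_{\Pi_{ij}}$, $i\neq j$, are algebraically independent over $\mathbb Q$. Then the
system is not Hamiltonian with a finite tail on any neighbourhood of the origin.
\end{theorem}

\noindent Analytic systems as in (b) exist by Theorem \ref{goursat}. One prescribes these
restrictions, and then chooses axis data for $H_i$ and $\lambda^iH_i$ with $H_i(0)\neq0$ and the
$\lambda^i(0)$ distinct.

\medskip

\Proof (a) Take a tail for $f_i=1$, indexed by $\alpha=1,2,\ldots$. On $\Pi_{ij}$, $i<j$, form the
vectors
\[
\Psi_i=\big((\beta_{ki})_{k\neq i,j}\,,(\psi^\alpha_i)_\alpha\big)\,,\qquad
\Psi_j=\big((\beta_{kj})_{k\neq i,j}\,,(\psi^\alpha_j)_\alpha\big)\,,
\]
and pair them using the signs $1$ and $\eps_\alpha$. By (\ref{linear}), (\ref{darboux}) and
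(\ref{gauss}),
\begin{equation}
\partial_s\beta_{ij}=-\partial_t\beta_{ji}-\langle\Psi_i,\Psi_j\rangle\,,\qquad
\partial_t\Psi_i=\beta_{ji}\Psi_j\,,\qquad\partial_s\Psi_j=\beta_{ij}\Psi_i\,.
\label{semilinear}
\end{equation}
With $\beta_{ji}$ held fixed this is a semilinear Goursat problem in a Hilbert space, with data
$\beta_{ij}(0,t)$, $\Psi_i(s,0)$ and $\Psi_j(0,t)$. For bounded data, Picard iteration solves it on a
fixed small box. The solution depends continuously on the data in every $C^r$, since
its derivatives satisfy linear equations of the same type.

Replace the data of $\psi^\alpha$ by zero for $\alpha>m$, and solve (\ref{semilinear}). Use the
new $\beta_{ij}$ and the old $\beta_{ji}$, on all the planes, as data in Theorem
\ref{goursat}(b). This gives solutions $\beta^{(m)}$ of (\ref{darboux}) which tend to $\beta$.
Solve (\ref{linear}) for $\beta^{(m)}$, with the old axis data of $H_i$, of $\lambda^iH_i$ and of
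$\psi^1,\ldots,\psi^m$. The ratios of the first two solutions are speeds which tend to the $\lambda^i$.

By construction $\beta^{(m)}_{ki}=\beta_{ki}$ on the $u^i$-axis, for all $k\neq i$. So by
uniqueness the vectors $\Psi_i,\Psi_j$ formed from the new quantities are those found from
(\ref{semilinear}). Thus (\ref{gauss}) holds, with $m$ terms, on each $\Pi_{ij}$. By Proposition
\ref{planes} it holds everywhere, and Proposition \ref{criterion} applies.

\medskip

\noindent(b) Suppose there is a finite tail. As in the proof of Theorem \ref{main}(b),
(\ref{gauss}) then holds with finitely many terms and with $f_i(0)\neq0$. Let $\mathbb F_q$ be the field
generated by the Taylor coefficients, of order at most $q$, of:
\begin{itemize}
\item{} the $f_i$ and the axis data of the $\psi^\alpha\,;$
\item{} for $i<j$, the restriction of $\beta_{ij}$ to the $u^j$-axis and that of $\beta_{ji}$ to
$\Pi_{ij}\,.$
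\end{itemize}
By induction on $q$, all derivatives of $\beta$ and $\psi^\alpha$ of order at most $q$ at the origin
lie in $\mathbb F_q$. Indeed, (\ref{linear}) and (\ref{darboux}) lower the order of every
derivative not listed, except $\partial_i^a\partial_j^b\beta_{ij}$ with $i<j$ and $a\geq1$. This
one is found by applying $\partial_i^{a-1}\partial_j^b$ to (\ref{gauss}) and dividing by $f_i(0)$.

So $\mathbb F_q$ contains $n(n-1)(q+1)(q+2)/2$ algebraically independent elements. But it has only
$n(n-1)q^2/4+O(q)$ generators, which is impossible for large $q$.
\done

\section{Examples}

\begin{example}\label{exampleB}{\rm{\bf Main Example B}

In the Riemann invariants $s=\log u$ and $t=v/(1-v)$ the system (\ref{exB}) has speeds $e^s$ and
$te^s/(1+t)$. One may take $H_1=1$ and $H_2=e^{st}$, so that $\beta_{21}=0$ and $\beta_{12}=te^{st}$.
Every solution of (\ref{linear}) has $\psi_1=a(s)$, and the equations for a tail become
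\[
\partial_s\psi_2^\alpha=a^\alpha(s)\,\beta_{12}\,,\qquad
f_1\,\partial_s\beta_{12}+\tfrac12f_1'\,\beta_{12}=-\sum_\alpha\eps_\alpha a^\alpha(s)\,
\psi^\alpha_2\,.
\]
For a tail of length $m$ this is a linear system of $m+1$ ordinary differential equations in $s$,
with coefficients independent of $t$. The functions $s\mapsto te^{st}$ would then span a space of
dimension at most $m+1$. This is false on every open set, whatever $f$ is chosen.

For $f_i=1$ and $\kappa=0$ the operator $S$ vanishes, and (\ref{volterra}) gives
$k_{12}=-t^2e^{st}$. Expanding the exponential yields the tail
\[
\psi^{m,\pm}=\frac{1}{\sqrt{2\,m!}}\left(s^m\,,\;t\int_0^s\sigma^me^{\sigma t}\,d\sigma\mp
t^{m+2}\right),\qquad\eps_{m,\pm}=\pm1\,,\qquad m\geq0\,.
\]}
\end{example}

\begin{example}{\rm{\bf Conservation laws}

A strictly hyperbolic system of conservation laws which can be written in Riemann invariants is
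semi-Hamiltonian \cite{Se}. So is every strictly hyperbolic system in two fields. By Theorem
\ref{main}, all these systems are bi-Hamiltonian near each point of the field space.}
\end{example}

\begin{example}{\rm{\bf Purely non-local operators}

Take $f=0$ in Theorem \ref{kernel}. Then $K_{ij}(u,u)=0$ for $i\neq j$, and so
$\partial_j\big(K_{ii}(u,u)\big)=2\beta_{ji}K_{ji}(u,u)=0$. Hence
\[
\sum_\alpha\eps_\alpha\,w^i_\alpha w^j_\alpha=\delta^{ij}\,\frac{\kappa_i(u^i,u^i)}{H_i^2}\,.
\]
The inverse of every metric (\ref{metrics}) therefore has a quadratic expansion in commuting flows.
Such an expansion is the input to the purely non-local formalism of \cite{GLR2}, which is thus available
for all semi-Hamiltonian systems.}
\end{example}

\section{Comments}

The results hold on boxes of Riemann invariants, and so near every point of strict
hyperbolicity. Nothing is claimed about more general domains, or about caustics, where the
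rotation coefficients may be singular.

Diagonalisability cannot simply be dropped. If a $2\times2$ Jordan block is self-adjoint then its
eigenvector is null. The Codazzi equation then forces the eigenvalue to be constant along this
eigenvector (compare \cite{VF}). A general two-component system of Jordan type is therefore not
Hamiltonian in the sense of Definition \ref{Fdef}, although the hodograph transformation
linearises it.

Some questions remain:
\begin{itemize}
\item{} If the metric is Egoroff and homogeneous, can the ambient space be taken to be an
infinite-dimensional Frobenius manifold?
\end{itemize}
The space $M$ constructed above carries a multiplication and a flat pencil, but no prepotential
has been claimed for it.
\begin{itemize}
\item{} How is the least length of a tail determined by the speeds?
\end{itemize}
By Theorem \ref{kernel} this length is the least rank of the kernel $k$ as $(f,\kappa)$ varies. It
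vanishes exactly for the systems with a local Hamiltonian structure.

\begin{thebibliography}{99999}

\bibitem[CLR]{CLR} Carlet, G., Lorenzoni, P. and Raimondo, A., {\sl The reductions of the
dispersionless 2D Toda hierarchy and their Hamiltonian structures}, J. Phys. A {\bf 43} (2010)
045201.

\bibitem[Da]{Da} Darboux, G., {\sl Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees
curvilignes}, 2nd ed., Gauthier-Villars (1910), Livre III.

\bibitem[DN]{DN} Dubrovin, B.A. and Novikov, S.P., {\sl Hamiltonian formalism of one-dimensional
systems of hydrodynamic type and the Bogolyubov--Whitham averaging method}, Soviet Math. Dokl.
{\bf 27} (1983) 665-669.

\bibitem[F1]{F1} Ferapontov, E.V., {\sl Differential geometry of nonlocal Hamiltonian operators
of hydrodynamic type}, Funct. Anal. Appl. {\bf 25} (1991) 195-204.

\bibitem[F2]{F2} Ferapontov, E.V., {\sl Nonlocal Hamiltonian operators of hydrodynamic type:
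differential geometry and applications}, Amer. Math. Soc. Transl. Ser. 2 {\bf 170} (1995) 33-58.

\bibitem[GLR1]{GLR1} Gibbons, J., Lorenzoni, P. and Raimondo, A., {\sl Hamiltonian structures of
reductions of the Benney system}, Commun. Math. Phys. {\bf 287} (2009) 291-322.

\bibitem[GLR2]{GLR2} Gibbons, J., Lorenzoni, P. and Raimondo, A., {\sl Purely nonlocal
Hamiltonian formalism for systems of hydrodynamic type}, J. Geom. Phys. {\bf 60} (2010)
1112-1126.

\bibitem[LPR]{LPR} Lorenzoni, P., Pedroni, M. and Raimondo, A., {\sl $F$-manifolds and integrable
systems of hydrodynamic type}, Arch. Math. (Brno) {\bf 47} (2011) 163-180.

\bibitem[LW]{LW} Lorenzoni, P. and Wang, Z., {\sl Generalised (bi-)Hamiltonian structures of
hydrodynamic type and (bi-)flat F-manifolds}, arXiv:2604.12819.

\bibitem[MF]{MF} Mokhov, O.I. and Ferapontov, E.V., {\sl Non-local Hamiltonian operators of
hydrodynamic type related to metrics of constant curvature}, Russ. Math. Surv. {\bf 45:3} (1990)
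218-219.

\bibitem[MN]{MN} Maltsev, A.Ya. and Novikov, S.P., {\sl On the local systems Hamiltonian in the
weakly non-local Poisson brackets}, Phys. D {\bf 156} (2001) 53-80.

\bibitem[Mo]{Mo} Mokhov, O.I., {\sl Compatible and almost compatible pseudo-Riemannian metrics},
math.DG/0005051.

\bibitem[Se]{Se} S\'evennec, B., {\sl G\'eom\'etrie des syst\`emes hyperboliques de lois de
conservation}, M\'em. Soc. Math. France {\bf 56} (1994).

\bibitem[St]{St} Strachan, I.A.B., {\sl Frobenius manifolds: natural submanifolds and induced
bi-Hamiltonian structures}, Differential Geom. Appl. {\bf 20} (2004) 67-99.

\bibitem[T]{T} Tsarev, S.P., {\sl The geometry of Hamiltonian systems of hydrodynamic type. The
generalized hodograph method}, Math. USSR Izv. {\bf 37} (1991) 397-419.

\bibitem[Tr]{Tr} Tr\`eves, F., {\sl Topological Vector Spaces, Distributions and Kernels},
Academic Press (1967).

\bibitem[VF]{VF} Vergallo, P. and Ferapontov, E.V., {\sl Hamiltonian systems of Jordan block
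type: delta-functional reductions of the kinetic equation for soliton gas}, J. Math. Phys.
{\bf 64} (2023).

\bibitem[Z1]{Z1} Zakharov, V.E., {\sl Description of the $n$-orthogonal curvilinear coordinate
systems and Hamiltonian integrable systems of hydrodynamic type, I}, Duke Math. J. {\bf 94}
(1998) 103-139.

\bibitem[Z2]{Z2} Zakharov, V.E., {\sl Application of inverse scattering method to problems of
differential geometry}, in Contemp. Math. {\bf 301}, Amer. Math. Soc. (2002).

\end{thebibliography}
\end{document}
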